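\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Universal neighborhoods on the Grassmannian for marginals with almost minimal isotropic constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\varepsilon>0$ and every $k\ls c(\varepsilon)n$ there are $N(\varepsilon)$ points of $G_{n,k}$ with the following property: every isotropic log-concave measure on $\R^n$ has, throughout a neighborhood of one of them, marginals whose entropic isotropic constant is within $1+\varepsilon$ of the least possible value. The number of points depends neither on $n$ nor on $k$. This follows from a Lyapunov-type inequality which controls all marginals of an arbitrary isotropic log-concave measure, with constants independent of their dimension.
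\end{abstract}

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R^n$ which is isotropic, that is, has mean zero and identity covariance. For $E\in G_{n,k}$ let $P_E$ be the orthogonal projection onto $E$. The marginal $\pi_E\mu$ is the image of $\mu$ under $P_E$; it is again isotropic and log-concave.

For an isotropic log-concave measure $\nu$ with density $f$ on a $k$-dimensional space, let $h(\nu)=-\int f\log f$. Its relative entropy with respect to the standard Gaussian measure is
\[
D(\nu)=\tfrac k2\log(2\pi e)-h(\nu)\gr0 .
\]
We work with the entropic isotropic constant
\[
\widehat L_\nu:=e^{-h(\nu)/k}=\frac{e^{D(\nu)/k}}{\sqrt{2\pi e}} .
\]
Its least value is $1/\sqrt{2\pi e}$, attained only by the Gaussian measure. It equals the usual isotropic constant $L_\nu=\|f\|_\infty^{1/k}$ when $\nu$ is uniform on a convex body, and in general $\widehat L_\nu\ls L_\nu\ls e\widehat L_\nu$ (see \cite{BM}). The letters $c,C,C_0$ stand for positive absolute constants.

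Which marginals of $\mu$ have a small isotropic constant? Put $\rho(E,F)=\|P_E-P_F\|_{\rm op}$. While the hyperplane conjecture was open, the following was proved in \cite{PV}.

\smallskip
\noindent{\bf Theorem} (Paouris--Valettas). {\it If $k\ls\sqrt n$ and $0<\varepsilon<1$, then every $\rho$-ball of radius $\varepsilon$ in $G_{n,k}$ contains a subspace $F$ with $L_{\pi_F\mu}\ls C/\varepsilon$.}
\smallskip

Klartag and Lehec \cite{KL}, using a bound of Guan \cite{Gu}, have since proved the conjecture, so every marginal has bounded isotropic constant. What remains is to locate the marginals which are close to the Gaussian minimum. By Klartag's central limit theorem \cite{K1,K2}, most marginals of dimension at most $n^c$ are almost Gaussian; see \cite{K4} for the rate when $k=1$. Such results bound the Haar measure of an exceptional set which depends on $\mu$, but they do not describe this set. Criteria which apply to a given subspace are known for product measures and under symmetry assumptions \cite{MM,K3}. They are stated in terms of a distinguished system of coordinates.

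Our main result says that every log-concave measure carries a substitute for such coordinates, and that this one object controls the marginals of all dimensions. A Borel measure $m$ on $S^{n-1}$ is called isotropic if $\int u\otimes u\,dm(u)=I$. An example is the counting measure on an orthonormal basis. For such $m$ we have $\int|P_Eu|^2dm=k$ for all $E\in G_{n,k}$, so the \emph{Lyapunov ratio}
\[
\ell_m(E):=\frac1k\int_{S^{n-1}}|P_Eu|^3\,dm(u)
\]
lies in $(0,1]$. For $0<t<1$ let $\mu_t$ be the law of $\sqrt{1-t}\,X+\sqrt t\,G$, where $X\sim\mu$ and $G$ is an independent standard Gaussian vector.

\begin{theorem}\label{thm:main}
For every isotropic log-concave probability measure $\mu$ on $\R^n$ there is an isotropic measure $m$ on $S^{n-1}$ such that, for all $1\ls k\ls n$, all $E\in G_{n,k}$ and all $0<t<1$,
\begin{equation}\label{eq:smooth}
D(\pi_E\mu_t)\ls\frac C{t^2}\int_{S^{n-1}}|P_Eu|^3\,dm(u),
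\end{equation}
and
\begin{equation}\label{eq:rough}
1\ls\sqrt{2\pi e}\;\widehat L_{\pi_E\mu}\ls1+C\,\ell_m(E)^{1/7}.
\end{equation}
\end{theorem}

For $E=\R^n$, inequality \eqref{eq:rough} is the hyperplane theorem. For a sequence of measures and subspaces of any dimensions, it shows that the isotropic constant tends to its minimum under the Lindeberg condition
\[
\frac1k\int_{\{|P_Eu|>\eta\}}|P_Eu|^2\,dm(u)\longrightarrow0\qquad\text{for every }\eta>0 .
\]

Since the constants do not depend on $k$, the subspaces can be chosen before the measure, and a bounded number of them is enough.

\begin{theorem}\label{thm:universal}
Let $0<\delta\ls1/2$, $1\ls k\ls\delta n$ and $N=\lceil\delta^{-3/2}\rceil$. There exist $E_1,\dots,E_N\in G_{n,k}$ such that, for every isotropic log-concave probability measure $\mu$ on $\R^n$ and all $F_j\in G_{n,k}$ with $\rho(E_j,F_j)\ls\delta^{1/6}$,
\[
\frac1N\sum_{j=1}^N\widehat L_{\pi_{F_j}\mu}\ls\frac{1+C\delta^{1/14}}{\sqrt{2\pi e}} .
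\]
\end{theorem}

Every term of the sum is at least $1/\sqrt{2\pi e}$. Hence, for small $\delta$ and any $\mu$, most of these $N$ fixed balls consist entirely of marginals with almost minimal isotropic constant. The dimension $k$ may be proportional to $n$. With enough symmetry there are no exceptional subspaces at all.

\begin{corollary}\label{cor:matrix}
Let $n=d^2$, and let $\mu$ be an isotropic log-concave measure on the real $d\times d$ matrices which is invariant under $x\mapsto UxV$ for $U,V\in O(d)$. Then for every $E\in G_{n,k}$,
\[
\sqrt{2\pi e}\;\widehat L_{\pi_E\mu}\ls1+C(k/n)^{1/14}.
\]
\end{corollary}

Let us comment on sharpness. The exponent $3$ in \eqref{eq:smooth} cannot be increased. In fact, for a Wishart measure and $t=1/2$, the inequality is attained up to a constant at every order of magnitude of $k$ between $1$ and $n$, whatever $m$ is. We do not claim that the exponent $1/7$ is optimal, and we have not been able to prove \eqref{eq:smooth} without the smoothing.

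The proof uses two recent results: the Kannan--Lov\'asz--Simonovits (KLS) inequality, and a consequence of it due to Brazitikos. With the first we construct a single $3$-tensor whose restriction to $E$ controls the marginal on $E$. For large $k$, estimating this restriction one direction at a time would lose a power of $k$. We avoid this by bounding sums of the operators $P_E\otimes P_E\otimes P_E$ through their spectral radius.

Section 2 contains the facts on entropy and the operator inequality. The three results above are proved in Section 3. Section 4 treats the optimality of the exponent.

\section{Entropy and tensor products}

We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix or tensor.

\medskip
\noindent{\bf \S2.1. Entropy and Gaussian smoothing.}
The operation $\nu\mapsto\nu_t$ preserves isotropy and log-concavity, and it commutes with taking marginals. It is the Ornstein--Uhlenbeck flow up to a change of time. In particular $(\nu_s)_s=\nu_t$ when $1-t=(1-s)^2$. If $p_v$ is the density of $\nu_v$, de Bruijn's identity (see \cite{BGL}) reads
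\begin{equation}\label{eq:debruijn}
D(\nu_t)=\int_t^1\frac{I(v)}{2(1-v)}\,dv,\qquad I(v)=\int|z+\nabla\log p_v(z)|^2\,d\nu_v(z).
\end{equation}
Thus $D(\nu_t)$ is non-increasing in $t$.

The KLS inequality was proved in \cite{BKL,SZ,BK}; a short proof is presented in \cite{Mi}.

\begin{theorem}\label{thm:KLS}
Every isotropic log-concave probability measure $\nu$ satisfies $\operatorname{Var}_\nu(f)\ls C\int|\nabla f|^2d\nu$ for all locally Lipschitz $f\in L^2(\nu)$.
\end{theorem}

The next statement is \cite[Theorem 5.1]{Br}, combined with Theorem \ref{thm:KLS}.

\begin{theorem}\label{thm:minorant}
Let $X$ be an isotropic log-concave random vector in $\R^k$. There is a log-concave random vector $Z$ such that $\E\varphi(Z)\ls\E\varphi(X)$ for all convex $\varphi$, and whose density $p$ has Fisher information $\int|\nabla p|^2/p\ls Ck$.
\end{theorem}

It allows us to remove the smoothing.

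\begin{lemma}\label{lem:unsmooth}
If $\nu$ is isotropic and log-concave on $\R^k$ and $0<t\ls1/2$, then $D(\nu)\ls D(\nu_t)+Ckt^{1/3}$.
\end{lemma}

\begin{proof}
Let $X\sim\nu$ have density $e^{-V}$, with $V$ convex and lower semicontinuous. Take $Z$ from Theorem \ref{thm:minorant}, with $X,Z,G$ independent. Since $V$ is an increasing limit of Lipschitz convex functions, $\E V(Z)\ls\E V(X)=h(X)$. For $\varepsilon>0$ put $W=(X+\varepsilon Z)/(1+\varepsilon)$. Non-negativity of relative entropy and convexity of $V$ give $h(W)\ls\E V(W)\ls h(X)$. Hence
\[
h(X+\varepsilon Z)\ls h(X)+k\varepsilon .
\]
Convolution does not increase Fisher information, so that of $X+\varepsilon Z+\sqrt rG$ is at most $Ck/\varepsilon^2$ for every $r\gr0$. By de Bruijn's identity for the heat flow,
\[
h(X+\sqrt sG)\ls h(X+\varepsilon Z+\sqrt sG)\ls h(X)+k\varepsilon+Cks/\varepsilon^2 .
\]
Choose $s=t/(1-t)\ls2t$ and $\varepsilon=s^{1/3}$. Since $\nu_t$ is the law of $\sqrt{1-t}\,(X+\sqrt sG)$, we get $h(\nu_t)\ls h(\nu)+Ckt^{1/3}$.
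\end{proof}

Let $Z$ be an isotropic random vector in $\R^k$. A square integrable random tensor $S=(S_{ijl})$, on the same probability space, is a \emph{second order Stein kernel} for $Z$ if
\begin{equation}\label{eq:stein}
\E\big[\langle Z,\Phi(Z)\rangle-\operatorname{div}\Phi(Z)\big]=\sum_{i,j,l}\E\,S_{ijl}\,\partial_j\partial_l\Phi_i(Z)
\end{equation}
for all $\Phi\in C_c^\infty(\R^k;\R^k)$. Kernels of higher order were studied by Fathi \cite{Fa}. The computation below is the one used there and in \cite{LNP}.

\begin{lemma}\label{lem:kernel-entropy}
If $Z\sim\nu$ satisfies \eqref{eq:stein}, then $D(\nu_t)\ls t^{-1}\E|S|^2$ for $0<t<1$.
\end{lemma}

\begin{proof}
Let $Z_v=\sqrt{1-v}\,Z+\sqrt v\,G$, with $G$ independent of $(Z,S)$. Apply \eqref{eq:stein} for fixed $G$, and integrate by parts in $G$. This gives
\begin{align*}
\E\big[\langle Z_v,\Phi(Z_v)\rangle-\operatorname{div}\Phi(Z_v)\big]
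&=(1-v)^{3/2}\sum_{i,j,l}\E\,S_{ijl}\,\partial_j\partial_l\Phi_i(Z_v)\\
&=\frac{(1-v)^{3/2}}v\sum_{i,j,l}\E\,S_{ijl}(G_jG_l-\delta_{jl})\,\Phi_i(Z_v).
\end{align*}
The left side equals $\E\langle Z_v+\nabla\log p_v(Z_v),\Phi(Z_v)\rangle$. For any matrix $M$ we have $\operatorname{Var}\langle MG,G\rangle\ls2|M|^2$. By Cauchy--Schwarz and the density of the test fields in $L^2(\nu_v)$, we obtain $I(v)\ls2(1-v)^3v^{-2}\E|S|^2$. Now use \eqref{eq:debruijn}.
\end{proof}

\noindent{\bf \S2.2. An inequality for threefold tensor products.}
The next lemma bounds an operator on $(\R^n)^{\otimes3}$ by a quantity which involves only vectors of $\R^n$. The relation between Kronecker powers and the growth of long matrix products is familiar from the theory of the joint spectral radius \cite{Pr,BN}.

\begin{lemma}\label{lem:holder}
Let $w_\alpha\gr0$, where $\alpha$ runs over a finite set, and let $A_{\alpha,1},A_{\alpha,2},A_{\alpha,3}$ be symmetric $n\times n$ matrices. Then
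\[
\Big\|\sum_\alpha w_\alpha A_{\alpha,1}\otimes A_{\alpha,2}\otimes A_{\alpha,3}\Big\|_{\rm op}\ls\kappa_1\kappa_2\kappa_3,
\qquad\kappa_i^3:=\max_{|u|=1}\sum_\alpha w_\alpha|A_{\alpha,i}u|^3 .
\]
\end{lemma}

\begin{proof}
Call the operator $M$. For a word $\omega=(\alpha_1,\dots,\alpha_N)$ put $w_\omega=w_{\alpha_1}\cdots w_{\alpha_N}$ and $A_{\omega,i}=A_{\alpha_N,i}\cdots A_{\alpha_1,i}$. Summing over $\alpha_N$, then over $\alpha_{N-1}$, and so on, we find $\sum_\omega w_\omega|A_{\omega,i}u|^3\ls\kappa_i^{3N}$ for every unit vector $u$. For unit vectors $u_1,u_2,u_3$, H\"older's inequality now gives
\[
|M^N(u_1\otimes u_2\otimes u_3)|\ls\sum_\omega w_\omega\prod_{i=1}^3|A_{\omega,i}u_i|\ls(\kappa_1\kappa_2\kappa_3)^N .
\]
Applying this to the standard basis, we get $\|M^N\|_{\rm op}\ls n^{3/2}(\kappa_1\kappa_2\kappa_3)^N$. Since $M$ is symmetric, $\|M^N\|_{\rm op}=\|M\|_{\rm op}^N$. Take $N$-th roots and let $N\to\infty$.
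\end{proof}

For a square integrable random tensor $T$ in $(\R^n)^{\otimes3}$ define
\[
a_1(T)=\max_{|e|=1}\big(\E|T(e,\cdot,\cdot)|^2\big)^{1/2}.
\]
Define $a_2(T)$ and $a_3(T)$ by placing $e$ in the second and in the third slot.

\begin{proposition}\label{prop:tensor}
Let $E_1,\dots,E_N$ be subspaces of $\R^n$, let $c_1,\dots,c_N\gr0$, and let $B$ be a positive semidefinite matrix such that
\begin{equation}\label{eq:cubic}
\sum_jc_j|P_{E_j}u|^3\ls\langle Bu,u\rangle\qquad\text{for all }u\in S^{n-1}.
\end{equation}
Then every square integrable random tensor $T$ satisfies
\[
\sum_jc_j\,\E|P_{E_j}^{\otimes3}T|^2\ls\big(a_1(T)a_2(T)a_3(T)\big)^{2/3}\tr B .
\]
\end{proposition}

\begin{proof}
Let $B_{(i)}$ denote $B$ acting on the $i$-th factor. Fix $\beta_1,\beta_2,\beta_3>0$ with $\beta_1\beta_2\beta_3=1$. For small $\eta>0$ apply Lemma \ref{lem:holder} to
\[
w_0=1,\quad A_{0,i}=I-\tfrac13\eta\beta_iB,\qquad\quad w_j=\eta c_j,\quad A_{j,i}=\beta_i^{1/3}P_{E_j}\quad(1\ls j\ls N).
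\]
Uniformly on the sphere, $|A_{0,i}u|^3=1-\eta\beta_i\langle Bu,u\rangle+O(\eta^2)$. So \eqref{eq:cubic} gives $\kappa_i\ls1+O(\eta^2)$. The operator in the lemma equals
\[
I+\eta\Big(\sum_jc_jP_{E_j}^{\otimes3}-\frac13\sum_{i=1}^3\beta_iB_{(i)}\Big)+O(\eta^2).
\]
Letting $\eta\to0$ we obtain, in the sense of quadratic forms,
\[
\sum_jc_jP_{E_j}^{\otimes3}\ls\frac13\sum_{i=1}^3\beta_iB_{(i)} .
\]
Evaluate both forms at $T$ and take expectations. In an eigenbasis of $B$ we see that $\E\langle B_{(i)}T,T\rangle\ls a_i^2\tr B$, where $a_i=a_i(T)$. If some $a_i$ vanishes, then $T=0$. Otherwise choose $\beta_i=(a_1a_2a_3)^{2/3}/a_i^2$.
\end{proof}

\section{Proof of the main results}

Throughout this section $\mu$ is isotropic and log-concave on $\R^n$. We first construct a second order Stein kernel for $\mu_t$ to which Proposition \ref{prop:tensor} applies. That a Poincar\'e inequality produces Stein kernels is due to Courtade, Fathi and Pananjady \cite{CFP}, and to Fathi \cite{Fa} for higher orders. Here we must control each of the three slots separately. The following estimate serves for the third.

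\begin{lemma}\label{lem:third}
Let $e^{-V}$ be the density of $\mu_t$. Then $V$ is smooth, $0\ls\nabla^2V\ls I/t$, and for all $y,w\in\R^n$,
\[
|\partial_w\nabla^2V(y)|\ls\frac2t\,\langle\nabla^2V(y)w,w\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ have the law of $G$ conditioned on $\sqrt{1-t}\,X+\sqrt t\,G=y$, translated to have mean zero. Differentiating the Gaussian convolution gives
\[
\nabla^2V(y)=t^{-1}(I-\E\,\xi\otimes\xi),\qquad\nabla^3V(y)=t^{-3/2}\,\E\,\xi^{\otimes3}.
\]
The density of $\xi$ is a log-concave multiple of the standard Gaussian density. By the Brascamp--Lieb inequality \cite{BL}, the form
\[
\mathcal Q(f,g)=\E\langle\nabla f(\xi),\nabla g(\xi)\rangle-\Cov(f(\xi),g(\xi))
\]
is positive semidefinite. For $f(z)=\langle w,z\rangle$ we have $\mathcal Q(f,f)=t\langle\nabla^2V(y)w,w\rangle$, and the bounds on $\nabla^2V$ follow.

Now let $g(z)=\langle Mz,z\rangle$ with $M$ symmetric. Then $\mathcal Q(g,g)\ls4\E|M\xi|^2\ls4|M|^2$. Since $\E\nabla g(\xi)=0$,
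\[
\mathcal Q(f,g)=-\E\langle w,\xi\rangle\langle M\xi,\xi\rangle=-t^{3/2}\tr\big(M\,\partial_w\nabla^2V(y)\big).
\]
Apply the Cauchy--Schwarz inequality for $\mathcal Q$ with $M=\partial_w\nabla^2V(y)$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $0<t<1$ and $Y\sim\mu_t$. There is a random tensor $S$ with the following two properties.
\begin{itemize}
\item[\rm(i)] For every subspace $E$, the tensor $P_E^{\otimes3}S$ is a second order Stein kernel for $P_EY$.
\item[\rm(ii)] Whenever \eqref{eq:cubic} holds, $\sum_jc_j\,\E|P_{E_j}^{\otimes3}S|^2\ls Ct^{-2/3}\tr B$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma \ref{lem:third}. Consider the diffusion
\[
dY_s^y=-\nabla V(Y_s^y)\,ds+\sqrt2\,dW_s,\qquad Y_0^y=y,
\]
where $W$ is a Brownian motion. Its drift is smooth and globally Lipschitz. The operators $Q_sf(y)=\E f(Y_s^y)$ form the self-adjoint semigroup on $L^2(\mu_t)$ with Dirichlet form $\int|\nabla f|^2d\mu_t$ (see \cite{BGL}). By Theorem \ref{thm:KLS} its spectral gap is bounded below by an absolute constant. The spectral theorem therefore gives, for Lipschitz $f$ and $g$,
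\begin{gather}
\|\nabla Q_sf\|_2\ls e^{-cs}\|\nabla f\|_2,\qquad\|\nabla Q_sf\|_2\ls s^{-1/2}e^{-cs}\|f\|_2,\label{eq:decay}\\
\Cov(f(Y),g(Y))=\int_0^\infty\E\langle\nabla Q_sf(Y),\nabla g(Y)\rangle\,ds.\label{eq:cov}
\end{gather}
Summing over components, we see that \eqref{eq:decay} also holds for vector-valued $f$.

\smallskip\noindent{\it Step 1: the derivative of the flow.}
The matrix $J_s=\partial Y_s^y/\partial y$ solves $\dot J_s=-\nabla^2V(Y_s^y)J_s$ with $J_0=I$. Let $J_{r,s}$ be the propagator of this equation from time $r$ to time $s\gr r$. Since $V$ is convex, $J_s$ and $J_{r,s}$ are contractions. For a unit vector $e$, differentiating $|J_re|^2$ shows that
\[
\int_0^\infty\langle\nabla^2V(Y_r^y)J_re,J_re\rangle\,dr\ls\frac12 .
\]
Differentiating the equation in $y$ gives
\[
\partial_eJ_s=-\int_0^sJ_{r,s}\,\big(\partial_{J_re}\nabla^2V\big)(Y_r^y)\,J_r\,dr .
\]
By Lemma \ref{lem:third} and Cauchy--Schwarz, $|\partial_eJ_s|\ls\sqrt{2s}/t$.

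Put $A_s(y)=\E J_s$, so that $(A_s)_{ij}=\partial_jQ_sy_i$. We have shown that $\|A_s(y)\|_{\rm op}\ls1$, and that $A_s$ is $(\sqrt{2s}/t)$-Lipschitz into the Hilbert--Schmidt norm. The map $y\mapsto Y_r^y$ is $1$-Lipschitz, so $Q_rA_s$ obeys the same Lipschitz bound.

\smallskip\noindent{\it Step 2: the three slots.}
For $r,s>0$ define
\[
T^{r,s}_{ijl}=\partial_lQ_r(A_s)_{ij}(Y).
\]
Let $e$ be a unit vector. Contracting $T^{r,s}$ with $e$ in the first, second and third slot gives, respectively,
\[
\nabla Q_r\big(\nabla Q_s\langle e,\cdot\rangle\big)(Y),\qquad\nabla Q_r(A_se)(Y),\qquad\partial_eQ_rA_s(Y).
\]
By \eqref{eq:decay} and Step 1,
\begin{equation}\label{eq:slots}
a_1(T^{r,s})\ls r^{-1/2}e^{-c(r+s)},\qquad a_2(T^{r,s})\ls r^{-1/2},\qquad a_3(T^{r,s})\ls\sqrt{2s}/t .
\end{equation}
Since $\E|T^{r,s}|^2\ls n\,a_1(T^{r,s})^2$, the integral
\[
S=\int_0^\infty\!\!\int_0^\infty T^{r,s}\,dr\,ds
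\]
converges in $L^2$. Assume \eqref{eq:cubic}. Minkowski's inequality, Proposition \ref{prop:tensor} and \eqref{eq:slots} give
\[
\Big(\sum_jc_j\,\E|P_{E_j}^{\otimes3}S|^2\Big)^{1/2}
\ls\sqrt{\tr B}\int_0^\infty\!\!\int_0^\infty\Big(\frac{\sqrt{2s}\,e^{-c(r+s)}}{rt}\Big)^{1/3}dr\,ds
\ls\frac{C\sqrt{\tr B}}{t^{1/3}} .
\]
This is (ii).

\smallskip\noindent{\it Step 3: the Stein identity.}
For Lipschitz $\varphi$, formula \eqref{eq:cov} gives
\[
\E\,Y_i\varphi(Y)=\int_0^\infty\sum_j\E\,(A_s)_{ij}(Y)\,\partial_j\varphi(Y)\,ds .
\]
Taking $\varphi$ linear and using isotropy, we find $\int_0^\infty\E A_s(Y)\,ds=I$. Suppose now that $\varphi$ is smooth with bounded first and second derivatives. A second application of \eqref{eq:cov} yields
\[
\E[Y_i\varphi(Y)-\partial_i\varphi(Y)]
=\int_0^\infty\sum_j\Cov\big((A_s)_{ij}(Y),\partial_j\varphi(Y)\big)ds
=\sum_{j,l}\E\,S_{ijl}\,\partial_j\partial_l\varphi(Y).
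\]
Given $\Phi\in C_c^\infty(E;E)$, apply this to $\varphi=\Phi_i\circ P_E$ and sum over $i$. The tensor $\big(\partial_j\partial_l(\Phi_i\circ P_E)\big)_{ijl}$ takes values in $E^{\otimes3}$, so $S$ may be replaced by $P_E^{\otimes3}S$. This is (i).
\end{proof}

We can now prove the dual form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:dual}
If $E_j$, $c_j$ and $B$ satisfy \eqref{eq:cubic}, then for all $0<t<1$,
\[
\sum_jc_j\,D(\pi_{E_j}\mu_t)\ls Ct^{-5/3}\tr B .
\]
\end{theorem}

\begin{proof}
Let $s=1-\sqrt{1-t}\gr t/2$, so that $\pi_E\mu_t=(\pi_E\mu_s)_s$. Let $S$ be the tensor given by Proposition \ref{prop:kernel} for $\mu_s$. By (i) and Lemma \ref{lem:kernel-entropy}, $D(\pi_E\mu_t)\ls s^{-1}\E|P_E^{\otimes3}S|^2$ for every $E$. Now use (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Delta(E)=\sup_{0<t<1}t^2D(\pi_E\mu_t)$. By monotonicity in $t$,
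\[
\Delta(E)\ls4\sum_{l\gr1}4^{-l}D(\pi_E\mu_{2^{-l}}).
\]
The series $\sum4^{-l}2^{5l/3}$ converges. So Theorem \ref{thm:dual} provides $C_0$ such that
\begin{equation}\label{eq:Delta}
\sum_jc_j\Delta(E_j)\ls C_0\tr B\qquad\text{whenever \eqref{eq:cubic} holds.}
\end{equation}

We obtain $m$ by separation, as in Pietsch's domination theorem. Fix subspaces $E_1,\dots,E_N$, and let ${\rm Sym}_n$ be the space of symmetric $n\times n$ matrices. Let $\mathcal C\subset\R^N\times{\rm Sym}_n$ consist of the pairs $(x,M)$ for which some finite positive measure $m$ on $S^{n-1}$ satisfies
\[
x_j\ls\int|P_{E_j}u|^3dm\quad(1\ls j\ls N),\qquad\int u\otimes u\,dm\ls M .
\]
This is a convex cone. It is closed by weak compactness, since the mass of $m$ is at most $\tr M$.

Suppose that the point $\big((\Delta(E_j)/C_0)_j,\,I\big)$ is not in $\mathcal C$. Then some linear functional $(x,M)\mapsto\sum_jc_jx_j-\tr(BM)$ is positive at this point and non-positive on $\mathcal C$. Taking $m=0$ shows that $c_j\gr0$ and that $B$ is positive semidefinite. Taking $m$ to be a point mass gives \eqref{eq:cubic}. Positivity at the point then contradicts \eqref{eq:Delta}.

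Hence there is $m$ with $\int u\otimes u\,dm\ls I$ and $\Delta(E_j)\ls C_0\int|P_{E_j}u|^3dm$ for $j\ls N$. We make $m$ isotropic by adding atoms at eigenvectors of $I-\int u\otimes u\,dm$, which preserves these inequalities. The isotropic measures form a weakly compact set, and each subspace imposes a closed condition on it. By the finite intersection property, one isotropic $m$ works for all subspaces. This proves \eqref{eq:smooth}.

Finally, let $E\in G_{n,k}$ and $\ell=\ell_m(E)\in(0,1]$. By Lemma \ref{lem:unsmooth} and \eqref{eq:smooth},
\[
\frac1kD(\pi_E\mu)\ls C\big(t^{-2}\ell+t^{1/3}\big),\qquad0<t\ls\frac12 .
\]
The choice $t=\ell^{3/7}/2$ gives $D(\pi_E\mu)/k\ls C\ell^{1/7}$. Exponentiating, and using $\ell\ls1$, we get \eqref{eq:rough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Fix a subspace $H\subset\R^n$ of dimension $n_0=\lfloor k/\delta\rfloor$. Then $n_0\gr2k$ and $k/n_0\ls2\delta$. Let $E_1,\dots,E_N$ be independent, uniformly distributed $k$-dimensional subspaces of $H$. Consider the seminorm
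\[
\|u\|=\Big(\sum_{j=1}^N|P_{E_j}u|^3\Big)^{1/3}.
\]
For a fixed unit vector $u\in H$, the variable $\|u\|$ is distributed as $(\sum_j|P\theta_j|^3)^{1/3}$. Here $P$ is a fixed projection of rank $k$, and the $\theta_j$ are independent and uniform on $S^{n_0-1}$. This is a $1$-Lipschitz function of $(\theta_1,\dots,\theta_N)$, with mean at most $CN^{1/3}\sqrt{k/n_0}\ls C$. By concentration on a product of spheres \cite{Le}, it exceeds its mean by $s$ with probability at most $e^{-cn_0s^2}$.

Take a union bound over a $1/2$-net of the sphere of $H$ with at most $5^{n_0}$ points. We obtain a choice of the $E_j$ for which $\|u\|\ls C|u|$ on $H$. Consequently
\[
\sum_{j=1}^N|P_{E_j}u|^3\ls C|P_Hu|^2\qquad\text{for all }u\in S^{n-1}.
\]
This choice does not involve $\mu$.

Given $\mu$, take $m$ from Theorem \ref{thm:main} and integrate the last inequality. We get
\[
\frac1N\sum_{j=1}^N\ell_m(E_j)\ls\frac{Cn_0}{Nk}\ls C\sqrt\delta .
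\]
For $E,F\in G_{n,k}$ the matrix $P_E-P_F$ has rank at most $2k$. By the isotropy of $m$,
\[
\int|(P_E-P_F)u|^3dm\ls\rho(E,F)\,|P_E-P_F|^2\ls2k\,\rho(E,F)^3 .
\]
Therefore $\ell_m(F)\ls4\ell_m(E)+8\rho(E,F)^3$, and so $\frac1N\sum_j\ell_m(F_j)\ls C\sqrt\delta$. The theorem follows from \eqref{eq:rough} and the concavity of $x\mapsto x^{1/7}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Let $U,V$ be independent and Haar distributed on $O(d)$. We use the standard estimate $\|\tr(UM)\|_{L^4}\ls C|M|/\sqrt d$. Let $u,\theta$ be matrices with $|u|=|\theta|=1$. Apply the estimate first to $U$, and then to $V$ in each entry of $uV\theta^{\mathsf T}$. This gives
\[
\|\langle UuV,\theta\rangle\|_{L^4}\ls\frac C{\sqrt d}\,\big\||uV\theta^{\mathsf T}|\big\|_{L^4}\ls\frac Cd .
\]
Summing over an orthonormal basis of $E$, we get $\E|P_E(UuV)|^3\ls C(k/n)^{3/2}$. The measure $m$ has mass $n$, so the average of $\ell_m$ over the orbit of $E$ is at most $C\sqrt{k/n}$. The isotropic constant of the marginal is the same at all points of this orbit, and \eqref{eq:rough} finishes the proof.
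\end{proof}

\section{On the exponent in Theorem \ref{thm:main}}

\noindent{\bf \S1.} We show that \eqref{eq:smooth} is sharp for fixed $t$. Identify $\R^n$, where $n=d(d+1)/2$, with ${\rm Sym}_d$ under the Hilbert--Schmidt inner product. Let $g_1,\dots,g_{d+1}$ be independent standard Gaussian vectors in $\R^d$, and let $\mu$ be the law of
\[
\frac1{\sqrt{2(d+1)}}\sum_{l=1}^{d+1}(g_lg_l^{\mathsf T}-I).
\]
The Wishart matrix $\sum_lg_lg_l^{\mathsf T}$ has density proportional to $e^{-\tr x/2}$ on the positive definite cone, so $\mu$ is log-concave. It is isotropic because $\operatorname{Var}\langle Mg_1,g_1\rangle=2|M|^2$ for symmetric $M$.

\begin{proposition}\label{prop:sharp}
Let $\mu$ be this measure, let $q\gr3$ and $1\ls r\ls d$. For every isotropic measure $m$ on $S^{n-1}$ there is a subspace $E$ of dimension $r(r+1)/2$ such that
\[
D(\pi_E\mu_{1/2})\gr\frac{cr^3}d,\qquad
\int|P_Eu|^q\,dm\ls C_q\Big(d^2\Big(\frac rd\Big)^q+\Big(\frac rd\Big)^{q/2}\Big),
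\]
where $C_q$ depends only on $q$.
\end{proposition}

For $q=3$ the last bound is at most $Cr^3/d$. So \eqref{eq:smooth} with $t=1/2$ is reversed on $E$, up to a constant, for every $r$. For $q>3$ and $r=1$ the bound is $o(1/d)$. Hence no exponent larger than $3$ is possible in \eqref{eq:smooth}.

\begin{proof}
For $F\in G_{d,r}$ let $E_F=\{x\in{\rm Sym}_d:x=P_FxP_F\}$. The orthogonal projection onto $E_F$ is $x\mapsto P_FxP_F$. Identifying $E_F$ with ${\rm Sym}_r$, we see that $\pi_{E_F}\mu$ is the law of
\[
X=(2d+2)^{-1/2}\sum_{l=1}^{d+1}\xi_l ,
\]
where the $\xi_l$ are independent copies of $\xi=gg^{\mathsf T}-I$ and $g$ is standard Gaussian in $\R^r$. Direct computation gives
\[
\E\xi^2=(r+1)I,\qquad\E\tr\xi^3=r^3+3r^2+4r,\qquad\E\tr\xi^4\ls Cr^4 .
\]
Expand the powers of the sum, and use $\tr(\xi_1\xi_2\xi_1\xi_2)\ls\tr(\xi_1^2\xi_2^2)$ and $r\ls d$. We get $\E\tr X^3\gr cr^3/\sqrt d$ and $\E\tr X^4\ls Cr^3$. A standard Gaussian element $\Gamma$ of ${\rm Sym}_r$ has $\E\tr\Gamma^3=0$ and $\E\tr\Gamma^4\ls Cr^3$. It follows that $Z\sim\pi_{E_F}\mu_{1/2}$ also satisfies $\E\tr Z^3\gr cr^3/\sqrt d$ and $\E\tr Z^4\ls Cr^3$.

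For any coupling of $Z$ and $\Gamma$,
\[
\frac{cr^3}{\sqrt d}\ls\E\tr\big[(Z-\Gamma)(Z^2+Z\Gamma+\Gamma^2)\big]\ls Cr^{3/2}\big(\E|Z-\Gamma|^2\big)^{1/2}.
\]
By Talagrand's inequality \cite{Ta}, some coupling has $\E|Z-\Gamma|^2\ls2D(\pi_{E_F}\mu_{1/2})$. This proves the first estimate, for every $F$.

For the second, let $F$ be spanned by the first $r$ columns $f_1,\dots,f_r$ of a Haar orthogonal matrix. Write a unit vector $u\in{\rm Sym}_d$ as $u=u_0+\alpha I/\sqrt d$ with $\tr u_0=0$. The variable $\langle u_0g_1,g_1\rangle$ is a centered Gaussian chaos of degree two, so its $L^q$ norm is at most $C_q$. The length and the direction of $g_1$ are independent, and hence
\[
\|\langle u_0f_a,f_a\rangle\|_{L^q}\ls C_q/d .
\]
Polarization with the vectors $(f_a\pm f_b)/\sqrt2$ gives the same bound for $\langle u_0f_a,f_b\rangle$. Summing over $a,b\ls r$ we obtain
\[
\E|P_FuP_F|^q\ls C_q\big((r/d)^q+|\alpha|^q(r/d)^{q/2}\big).
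\]
The mass of $m$ is $n\ls d^2$, and $\int|\alpha|^qdm\ls\int\alpha^2dm=1$. Integrate with respect to $m$, and choose $F$ for which the integral is at most its mean.
\end{proof}

\noindent{\bf \S2.} Theorem \ref{thm:dual} should be compared with the entropic form of the geometric Brascamp--Lieb inequality (see \cite{CC}). Together with the hyperplane theorem, that inequality gives
\begin{equation}\label{eq:BLform}
\sum_jc_jD(\pi_{E_j}\mu)\ls Cn
\end{equation}
whenever $\sum_jc_j|P_{E_j}u|^2\ls1$ on the sphere. This hypothesis forces $\sum_jc_j\dim E_j\ls n$, so it cannot show that any marginal has small relative entropy per dimension.

Theorem \ref{thm:dual} with $B=I$ gives \eqref{eq:BLform} for $\mu_{1/2}$ under the weaker hypothesis $\sum_jc_j|P_{E_j}u|^3\ls1$, which allows $\sum_jc_j\dim E_j$ to be much larger than $n$. We do not know whether the cubic hypothesis implies \eqref{eq:BLform} for $\mu$ itself. If \eqref{eq:smooth} held without smoothing and with an absolute constant, the exponent $1/7$ in \eqref{eq:rough} would become $1$. By Proposition \ref{prop:sharp} that exponent would be optimal.

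\end{document}
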